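\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textit{\roman{enumi})}}

\newcommand{\RR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\seg}[2]{\overline{#1#2}}
\DeclareMathOperator{\codim}{codim}

\title{Convexity of Hamiltonian manifolds by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Knop's criterion for a Hamiltonian manifold to be
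convex and of his theorem that such manifolds are always locally convex.
The only theorem of symplectic geometry we use is the local normal form.
Sjamaar's theorem on local cones and Kirwan's convexity theorem, on which
the original proofs depend, come out of the same argument.
\end{abstract}

\section{Introduction}

Consider a symplectic manifold $M$ on which a compact connected Lie group
$K$ acts with equivariant moment map $\mu:M\to\fk^*$. Fix a maximal torus
$T$ and a Weyl chamber $\ft^+\subseteq\ft^*$, and write $\psi(x)$ for the
point of $\ft^+$ in the orbit $K\mu(x)$. Following Knop \cite{Kn}, we say
that $M$ is \emph{convex} if the segment $\seg uv$ between any two points
$u,v\in\psi(M)$ has connected preimage under $\psi$. His paper has two
main results about general Hamiltonian manifolds. The first,
\cite[Thm.~2.2]{Kn}, says that $M$ is convex if and only if
\begin{enumerate}
\item \emph{$\psi(M)$ is convex,}
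\item \emph{$\psi$ has connected fibers, and}
\item \emph{$\psi$ is open as a map onto $\psi(M)$.}
\end{enumerate}
The second, \cite[Thm.~5.1]{Kn}, says that \emph{every orbit $Kx$ has
arbitrarily small $K$-stable open neighborhoods which are convex and whose
image is open in a rational cone $C_x$ with vertex $\psi(x)$.}

Both proofs start from Sjamaar's theorem on the cones $C_x$,
\cite[Thm.~6.5]{Sj}, which comes from the invariant theory of affine
varieties. The second also needs a symplectic cut, products with
projective manifolds, and the convexity theorem for proper moment maps
\cite{Ki,HNP,Sj}. The simplest earlier route to these ingredients that we
know is that of Lerman--Meinrenken--Tolman--Woodward \cite{LMTW}. It uses
the principal cross-section and further cuts to reduce to the abelian
convexity theorem for orbifolds. There is also the local-to-global
principle of Condevaux--Dazord--Molino \cite{CDM}, see
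\cite{HNP,BK,BOR,RS}, but it takes local convexity as its hypothesis. For
non-abelian groups, \cite{BOR} and \cite{CSY} quote this hypothesis from
\cite{Sj} and \cite{Kn}.

The idea of this note is that the local-to-global principle can prove its
own hypothesis. The local model at $x$ is a cone, and an extra circle
action makes its moment map proper. Remove the points at which this moment
map lies in the smallest face of the chamber. Every remaining point is
simpler than $x$, so local convexity holds there by induction. Since a
chamber without its smallest face is still convex, the principle applies
to what remains. Putting the removed points back gives local convexity
at~$x$.

Section~2 contains all the topology, including a short proof of the
principle. In section~3 we treat the model, and in section~4 we carry out
the induction. The criterion follows in section~5, as does the convexity
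of compact manifolds, unitary representations, and cotangent bundles.
Apart from the local normal form, we quote only textbook facts on compact
groups, polyhedra, and point set topology. In particular, we use no Morse
theory, invariant theory, or symplectic cuts, and we do not assume the
abelian convexity theorem.

\section{Convex maps: charts and chains}

Let $E$ be a Euclidean vector space with a lattice $\Gamma$. A
\emph{rational cone with vertex $u\in E$} is a set
$u+\sum_{i=1}^r\RR_{\ge0}\gamma_i$ with $\gamma_i\in\Gamma$. It is
\emph{homogeneous} if one can take $u=0$. By the Minkowski--Weyl theorem,
the homogeneous rational cones are the sets defined by finitely many
rational linear inequalities. Hence they are closed, and finite
intersections of them are again of this kind.

Throughout this section, $f:X\to E$ is a continuous map from a Hausdorff
space. We call $f$ \emph{convex} if $f^{-1}(B)$ is connected (possibly
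empty) for every convex set $B\subseteq E$. For this it suffices that any
two points $a,b\in X$ lie in a connected subset of
$f^{-1}(\seg{f(a)}{f(b)})$. So $M$ is convex in Knop's sense exactly when
$\psi$ is a convex map. Clearly, a convex map has convex image and
connected fibers. The following partial converse is the easy half of
Knop's criterion.

\begin{lemma}\label{easy}
If $f$ has convex image and connected fibers, and $f:X\to f(X)$ is open,
then $f$ is convex.
\end{lemma}

\begin{proof}
For convex $B$, the map $f^{-1}(B)\to B\cap f(X)$ is an open surjection
with connected fibers onto a connected space. So its source is connected.
\end{proof}

\begin{definition}
A \emph{chart at $x\in X$} is an open neighborhood $U$ of $x$ such that
$f|_U$ is convex and is an open map into some rational cone $C_x$ with
vertex $f(x)$. The map $f$ is \emph{conical} if there is a chart at every
point.
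\end{definition}

The cone $C_x$ depends only on $x$. Indeed, if $U$ and $U'$ are charts at
$x$, then $f(U\cap U')$ is a neighborhood of the vertex in both cones. A
chart at $x$ is also a chart at each of its points over $f(x)$. Hence, for
conical $f$, the cone $C_x$ is locally constant along the fibers.

Assume from now on that $f$ is conical. A \emph{chain} from $x_0$ to $x_n$
consists of points $x_0,\dots,x_n$ and charts $U_1,\dots,U_n$ with
$x_{i-1},x_i\in U_i$. It lies \emph{over $B$} if all $f(x_i)$ are in $B$.
If $B$ is convex, the sets $U\cap f^{-1}(B)$, with $U$ a chart, form a
cover of $f^{-1}(B)$ by connected, relatively open sets. Therefore:
\begin{quote}
\emph{Two points lie in the same component of $f^{-1}(B)$ if and only if
a chain over $B$ joins them.}
\end{quote}
Our only tool is that chains can be pushed off a fiber.

\begin{lemma}\label{push}
Let a chain over a convex set $B$ be given, and let $u\ne f(x_0)$. Keeping
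$x_0$, $x_n$, and the charts, one can change the other points so that the
chain still lies over $B$ and $f(x_i)\ne u$ for all $i<n$.
\end{lemma}

\begin{proof}
We treat $i=1,\dots,n-1$ in turn. Suppose that $f(x_{i-1})\ne u=f(x_i)$.
The set $f(U_i\cap U_{i+1})$ is a neighborhood of $u$ in the convex set
$f(U_i)$. So it contains a point $w\ne u$ of the segment from $u$ to
$f(x_{i-1})$, and $w\in B$. Replace $x_i$ by a point of $U_i\cap U_{i+1}$
over $w$.
\end{proof}

\begin{proposition}\label{open}
Let $f$ be conical and convex. Then $f(X)\subseteq C_x$ for all $x\in X$,
and $f:X\to f(X)$ is open.
\end{proposition}

\begin{proof}
Let $U$ be a chart at $x$, put $u=f(x)$, and let $w=f(y)\ne u$. There is a
chain from $y$ to $x$ over $\seg uw$. Repeating its last point, we may
assume that $U_n=U$. After applying Lemma~\ref{push}, the point
$f(x_{n-1})\in f(U)\subseteq C_x$ lies on $\seg uw$ and differs from the
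vertex $u$. Hence $w\in C_x$. Now $f:U\to C_x$ is open and
$f(X)\subseteq C_x$, so $f:U\to f(X)$ is open. The charts cover $X$.
\end{proof}

Next comes the local-to-global principle.

\begin{proposition}\label{global}
Let $X$ be connected and $f$ conical. Assume that $f$ is proper as a map
into a convex set $D\subseteq E$. Then $f$ is convex.
\end{proposition}

\begin{proof}
Fix $a,b\in X$. Let $\mathcal Q$ be the family of compact convex sets
$Q\subseteq D$ such that $a$ and $b$ lie in the same component of
$f^{-1}(Q)$. For any chain from $a$ to $b$, the convex hull of the
$f(x_i)$ belongs to $\mathcal Q$. In particular, $\mathcal Q$ is not
empty. A nested family of compact connected subsets of $X$ has connected
intersection, so $\mathcal Q$ is closed under nested intersections. By
Zorn's lemma it has a minimal element $Q$.

Choose a chain from $a$ to $b$ over $Q$. By minimality, $Q$ is the convex
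hull of the $f(x_i)$, hence a polytope. Suppose it has a vertex $u$ other
than $f(a)$ and $f(b)$. Then Lemma~\ref{push} gives a chain from $a$ to
$b$ over the convex set $Q\setminus\{u\}$, and this chain yields a smaller
element of $\mathcal Q$. This contradiction shows that
$Q=\seg{f(a)}{f(b)}$.
\end{proof}

\begin{remark}
These two statements are essentially known. For moment maps,
Proposition~\ref{open} is contained in \cite[Thms.~2.2 and~2.7]{Kn}.
Proposition~\ref{global} is a form of the principle of \cite{CDM,HNP}, and
our charts are close to those of Bjorndahl--Karshon \cite{BK}. The usual
proof studies neighborhoods of entire fibers and then constructs shortest
paths. Above, both steps are replaced by the removal of a vertex.
\end{remark}

\section{The local model}

We identify Lie algebras with their duals by an invariant scalar product.
Let $L$ be a compact connected group with maximal torus $T$ and Weyl
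chamber $\ft_L^+$, and let $\fz$ be the center of $\fl$. Let
$H\subseteq L$ be a closed subgroup, and let $S$ be a unitary $H$-module
with its quadratic moment map $\mu_S:S\to\fh$. Symplectic reduction of
$T^*L\times S$ by the free action of $H$ gives the Hamiltonian
$L$-manifold
\[
Y=L\times^HN,\qquad N=\fh^\perp\oplus S,\qquad
\mu_Y[l,\alpha,v]=l(\alpha+\mu_S(v)),
\]
where $\fh^\perp$ is taken in $\fl$. Scalar multiplication on $S$ makes
$Y$ a Hamiltonian manifold for $\hat L=L\times U(1)$. With a suitable
coordinate on the Lie algebra of $U(1)$, the map ``$\psi$'' for $\hat L$
is
\[
f:Y\to\ft\oplus\RR,\qquad f(y)=(\psi_Y(y),|v|^2)
\quad\text{for }y=[l,\alpha,v].
\]
Since $|\psi_Y(y)|\ge|\alpha|$, the map $f$ is proper and $f^{-1}(0)$ is
the zero section $L/H$.

The image of $f$ lies in the rational cone $A=\ft_L^+\times\RR_{\ge0}$.
Put
\[
D=A\setminus(\fz\times0),\qquad Y'=f^{-1}(D).
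\]
The set $D$ is the part of $A$ on which the sum of the simple roots and
the last coordinate is positive. Hence $D$ is convex and open in $A$, and
$A+D\subseteq D$. The step of our induction is the following statement.

\begin{proposition}\label{model}
Assume that $f|_{Y'}$ is conical. Then $f$ is convex, $f(Y)$ is a
homogeneous rational cone, and $f:Y\to f(Y)$ is open.
\end{proposition}

\begin{proof}
Put $\fa=\fz\cap\fh^\perp$, and regard it as a subspace of both $N$ and
$\ft\oplus\RR$. Then
\[
Y\setminus Y'=L\times^H\fa=L/H\times\fa,
\]
and on this set $f$ is the projection to $\fa$. If $N=\fa$, we are done,
because then $\fa=\fh^\perp$ is the annihilator in $\ft$ of the Lie
algebra of $H\cap T$, which is a rational subspace.

So assume $N\ne\fa$. Then $\fa$ has codimension at least two in $N$.
Otherwise $S=0$ and $\fh^\perp=\fa\oplus\RR\xi$ with $0\ne\xi\perp\fa$.
The line $\RR\xi$ is $\fh$-stable, and $\fh$ acts by skew-symmetric
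operators, so $[\fh,\xi]=0$. Hence $\xi$ is central and lies in $\fa$,
which is absurd. It follows that $Y'$ is connected and dense in $Y$.

The map $f:Y'\to D$ is proper, so it is convex by
Proposition~\ref{global}. Proposition~\ref{open} and density now give
\begin{equation}\label{contain}
f(Y)\subseteq C_y\qquad\text{for all }y\in Y'.
\end{equation}

Next we use the homeomorphisms of $Y$ given by
\begin{equation}\label{symm}
[l,\alpha,v]\mapsto[l,\,t\alpha+a,\,\sqrt t\,v],\qquad t>0,\ a\in\fa.
\end{equation}
They preserve $Y'$ and transform $f$ into $tf+a$. By \eqref{contain}, the
homogeneous cone $C_y-f(y)$ therefore contains $\pm f(y)$ and $\fa$. Thus
$C_y$ is itself homogeneous and is stable under translation by $\fa$.

Let $\Sigma$ be the unit sphere in the orthogonal complement of $\fa$ in
$N$. Cover the compact set $L\times^H\Sigma$ by charts
$U_1,\dots,U_m\subseteq Y'$ at points $y_1,\dots,y_m$, and put
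\[
P=A\cap C_{y_1}\cap\dots\cap C_{y_m}.
\]
This is a homogeneous rational cone which contains $f(Y)$ and is stable
under translation by $\fa$. Each map $f:U_i\to P$ is open, since
$P\subseteq C_{y_i}$. The images of the $U_i$ under \eqref{symm} cover
$Y'$, so $f:Y'\to P$ is open.

Being proper, $f$ is a closed map. Hence the non-empty set
$f(Y')=f(Y)\cap D$ is both open and closed in the convex set $P\cap D$,
and so equals it. Moreover, $P\cap D$ is dense in $P$, because adding a
small positive multiple of one of its points moves any point of $P$ into
$D$. Therefore $f(Y)=P$.

The fibers of $f$ over $D$ are connected, since $f|_{Y'}$ is convex. The
other fibers are single $L$-orbits. In view of Lemma~\ref{easy}, it
remains to see that $f:Y\to P$ is open at each point $y\notin Y'$. Let $W$
be an open neighborhood of $y$. Then $LW$ contains the whole fiber through
$y$. Thus $f(W)=f(LW)$ contains $P\setminus f(Y\setminus LW)$, which is an
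open neighborhood of $f(y)$ in $P$.
\end{proof}

\begin{remark}
The circle action on $S$ also appears in \cite[\S5]{Kn}, where it is used
to make a symplectic cut. The dilations in \eqref{symm} are used by
Karshon--Lerman \cite[\S3]{KL}. For tori, a local-to-global argument on a
symplectic cone is given by Chiang--Karshon \cite{CK}.
\end{remark}

\section{Local convexity}

Here is the one result on moment maps that we quote. It is due to Marle
\cite{Ma} and Guillemin--Sternberg \cite{GS}; see also
\cite[Thm.~6.3]{Sj}.

\begin{theorem}[Local normal form]\label{normal}
Let $x\in M$ with $u=\mu(x)\in\ft^+$. Put $L=K_u$, which is connected and
contains $T$, and $H=K_x\subseteq L$. Then there is a unitary $H$-module
$S$ with the following property. If $Y$ is the model of section~3, a
$K$-stable open neighborhood of $x$ is equivariantly diffeomorphic to a
neighborhood of the zero section in $K\times^LY=K\times^HN$, in such a way
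that $x=[1,0]$ and $\mu[k,y]=k(u+\mu_Y(y))$.
\end{theorem}

To forget the circle action at the end of the proof, we need a well known
fact about polyhedra.

\begin{lemma}\label{linear}
If $P$ is a homogeneous rational cone and $p$ is a linear map, then
$p:P\to p(P)$ is open.
\end{lemma}

\begin{proof}
Let $q\in P$. The cone $P_q=P+\RR q$ is finitely generated and contains
$P-q$. Its elements satisfy those defining inequalities of $P$ which are
equalities at $q$. Hence $q+w\in P$ for all small $w\in P_q$. By
Carath\'eodory's theorem, each $z\in p(P_q)$ is a non-negative combination
of linearly independent images of generators. There are finitely many such
independent sets, so $z$ has a preimage $w\in P_q$ with $|w|\le c|z|$,
where $c$ does not depend on $z$. Thus points of $p(P)$ near $p(q)$ have
preimages in $P$ near $q$.
\end{proof}

\begin{theorem}\label{local}
Let $M$ be a Hamiltonian $K$-manifold and $x\in M$. Then every $K$-stable
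neighborhood of $x$ contains a $K$-stable chart $U$ for $\psi$ at $x$.
That is, $U$ is a convex Hamiltonian manifold, and $\psi$ is an open map
from $U$ to a rational cone $C_x$ with vertex $\psi(x)$.
\end{theorem}

\begin{proof}
We argue for all $K$, $M$, and $x$ at once, by induction on
\[
d(x)=\dim[\fk_{\mu(x)},\fk_{\mu(x)}]+\codim_MKx.
\]
Moving $x$ in its orbit, we may assume $u=\mu(x)\in\ft^+$. In the notation
of Theorem~\ref{normal}, we then have $d(x)=\dim[\fl,\fl]+\dim N$.

Consider a point $y=[l,\alpha,v]$ of the Hamiltonian $\hat L$-manifold
$Y$, and put $\nu=\mu_Y(y)$. The first summand of $d(y)$ is
$\dim[\fl_\nu,\fl_\nu]$. It is at most $\dim[\fl,\fl]$, and it is smaller
unless $\nu\in\fz$. The second summand is at most $\dim N$, since the
orbit $\hat Ly$ maps onto $L/H$. It is smaller unless $v=0$, since for
$v\ne0$ the fibers of this map contain circles. Hence
\[
d(y)<d(x)\qquad\text{for all }y\in Y'.
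\]
By induction, $f|_{Y'}$ is conical. (If $d(x)=0$, then $Y'$ is empty.) So
Proposition~\ref{model} shows that $f$ is convex and is an open map onto a
homogeneous rational cone $P$.

Put $Y_\varepsilon=\{y\in Y:|f(y)|<\varepsilon\}$ and
$U=K\times^LY_\varepsilon$. Since $f$ is proper and $f^{-1}(0)=L/H$, the
set $U$ lies in the given neighborhood of $x$ when $\varepsilon$ is small.
Choose $\ft_L^+$ to contain $\ft^+$. The positive roots of $K$ which are
not roots of $L$ are strictly positive on $u$. So, for small
$\varepsilon$, we have $u+\psi_Y(Y_\varepsilon)\subseteq\ft^+$, and hence
\[
\psi[k,y]=u+pf(y)\qquad\text{for }k\in K,\ y\in Y_\varepsilon,
\]
where $p:\ft\oplus\RR\to\ft$ is the projection.

By Lemma~\ref{linear}, $\psi$ is therefore an open map from $U$ to the
rational cone $C_x=u+p(P)$. Finally, let $B\subseteq\ft$ be convex. Then
$B'=\{q\in\ft\oplus\RR:|q|<\varepsilon,\ u+p(q)\in B\}$ is convex, and
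$U\cap\psi^{-1}(B)$ is the image of the connected space
$K\times f^{-1}(B')$. So $\psi|_U$ is convex.
\end{proof}

\begin{remark}
This contains \cite[Thm.~5.1]{Kn}. We saw in section~2 that $C_x$ is
unique and is locally constant along the fibers of $\psi$. So we have also
proved Sjamaar's theorem in the form \cite[Thm.~2.3]{Kn}.
\end{remark}

\section{The criterion and some examples}

By Theorem~\ref{local}, the map $\psi$ is always conical, so all of
section~2 applies to it. First we obtain \cite[Thms.~2.2 and~2.7]{Kn}.

\begin{theorem}\label{criterion}
A Hamiltonian $K$-manifold $M$ is convex if and only if $\psi$ has convex
image, has connected fibers, and is open onto its image. In that case,
$\psi(M)$ is contained in $C_x$ and is a neighborhood of $\psi(x)$ in
$C_x$, for every $x\in M$.
\end{theorem}

\begin{proof}
The three conditions imply convexity by Lemma~\ref{easy}. Conversely, a
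convex map has convex image and connected fibers, and
Proposition~\ref{open} gives the rest.
\end{proof}

The standard examples follow as well; compare
\cite[Thm.~4.2 and~\S6]{Kn}.

\begin{theorem}\label{examples}
A connected Hamiltonian $K$-manifold $M$ is convex in each of these cases:
\begin{enumerate}
\item $\mu$ is proper, for instance because $M$ is compact.
\item $M$ is a unitary representation with its quadratic moment map.
\item $M$ is the cotangent bundle of a $K$-manifold, with its standard
moment map.
\end{enumerate}
\end{theorem}

\begin{proof}
Case \textit{i)} is Proposition~\ref{global} with $D=\ft^+$.

In the other cases we use homogeneity, as in \cite[\S6]{Kn}. For $t\ge0$,
let $\delta_t$ be multiplication by $\sqrt t$ in case \textit{ii)}, and
fiberwise multiplication by $t$ in case \textit{iii)}. Then
$\psi\circ\delta_t=t\psi$, and $Z=\delta_0(M)$ is a connected subset of
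$\psi^{-1}(0)$. Given $a,b\in M$, we can therefore choose charts
$U_0,\dots,U_n$ such that $\delta_0a\in U_0$, $\delta_0b\in U_n$, and each
$U_{i-1}\cap U_i$ meets $Z$.

For small $t>0$ we have $\delta_ta\in U_0$ and $\delta_tb\in U_n$. Each
set $\psi(U_{i-1}\cap U_i)$ is a neighborhood of $0$ in $\psi(U_{i-1})$.
By induction on $i$, it contains $t\psi(a)$ for all small $t$. Hence
$\delta_ta$ and $\delta_tb$ are joined by a chain over the segment from
$t\psi(a)$ to $t\psi(b)$. Applying the homeomorphism $\delta_t^{-1}$, we
see that $a$ and $b$ lie in the same component of
$\psi^{-1}(\seg{\psi(a)}{\psi(b)})$.
\end{proof}

\begin{remark}
Kirwan's theorem \cite{Ki} is a special case. Let $M$ be compact and
connected. If $U$ is a chart at $x$, then $\psi(U)$ contains no extreme
point of $\psi(M)$ except possibly $\psi(x)$. Finitely many charts cover
$M$, so the compact convex set $\psi(M)$ is a polytope. The fibers of
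$\mu$ are connected because $\mu^{-1}(u)/K_u\cong\psi^{-1}(u)/K$ for
$u\in\ft^+$, and $K_u$ is connected.
\end{remark}

\begin{remark}
Knop lists two more classes of examples, namely algebraic and Stein
manifolds with invariant K\"ahler metrics. For these he takes the
convexity of the image and the connectedness of the fibers from
Heinzner--Huckleberry \cite{HH}. We do not reprove their theorem. His
deduction of these examples from it is unchanged, except that
Theorem~\ref{local} can replace the appeal to \cite{Sj}.
\end{remark}

\end{document}
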